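\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\DeclareMathOperator{\nrd}{nrd}

\begin{document}

\title[Positive Entropy from One Hecke Operator]{Lattice Triangles and Positive Entropy from One Hecke Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\em Abstract:} We give a short proof of a theorem of Brooks and Lindenstrauss: on a compact congruence surface, a quantum limit of joint eigenfunctions of the Laplacian and one Hecke operator has positive entropy on almost every ergodic component. The spectral part of the proof is a Cauchy--Schwarz argument that treats all Hecke eigenvalues alike. The arithmetic part is the fact that a lattice triangle of small area is degenerate.
\medskip

\section{Introduction}

This note gives an elementary proof of the main theorem of \cite{BL10}, whose setting we keep.

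Let $R$ be an order in a quaternion division algebra $H$ over $\mathbb{Q}$ that admits an isomorphism $\Psi:H\otimes\mathbb{R}\to\operatorname{Mat}_2(\mathbb{R})$. The reduced norm $\nrd=\det\circ\Psi$ is a quadratic form, and it vanishes on $H$ only at $0$. For $m\geq1$ let $R(m)=\{\alpha\in R:\nrd(\alpha)=m\}$, and attach to $\alpha\in R(m)$ the element $\underline{\alpha}=m^{-1/2}\Psi(\alpha)$ of $G=SL_2(\mathbb{R})$. The group $\Gamma=\Psi(R(1))$ is a co-compact lattice in $G$. We put $M=\Gamma\backslash\mathbb{H}$ and work on $X=\Gamma\backslash G$, where the geodesic flow is right multiplication by $a_t=\operatorname{diag}(e^{t/2},e^{-t/2})$. Entropy, written $h$, refers to the time-one map.

The Hecke operators on $L^2(X)$ are the finite sums
$$T_mf(\Gamma g)=\frac{1}{\sqrt m}\sum_{\alpha\in R(1)\backslash R(m)}f(\Gamma\underline{\alpha}g).$$
They are self-adjoint, because quaternion conjugation preserves $R(m)$ and inverts $\underline{\alpha}$. As in \cite{BL10}, we fix a \emph{good} prime $p$, meaning one for which the Hecke points of $p$-power norm form a $(p+1)$-regular tree. Then $p^{n/2}T_{p^n}$ sums over the spheres of radii $n,n-2,\dots$, which gives the classical relation
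\begin{equation}\label{hecke}
T_pT_{p^n}=T_{p^{n+1}}+T_{p^{n-1}}\quad(n\geq1),\qquad T_1=I.
\end{equation}
We use nothing else about $p$.

Let $\phi_j$ be normalized Laplace eigenfunctions on $M$ with eigenvalues tending to infinity. Their {\bf microlocal lifts} \cite{Wol,Lin01,Lin06} are probability measures $\mu_j=|\Phi_j|^2dVol$ on $X$ with two properties. Every weak-* limit point of the $\mu_j$ is invariant under the geodesic flow, and $\Phi_j$ is a $T_p$-eigenfunction whenever $\phi_j$ is.

\begin{Theorem}\label{main}
Suppose that each $\phi_j$ is also an eigenfunction of $T_p$, and let $\mu$ be a weak-* limit point of the $\mu_j$. Then almost every ergodic component $\mu_x$ of $\mu$ has positive entropy. More precisely, for every integer $L\geq1$,
\begin{equation}\label{quant}
\mu\Big\{x:\ h(\mu_x)\leq\frac{1}{100L}\Big\}\leq\frac{6}{L}.
\end{equation}
\end{Theorem}

The first assertion is \cite[Theorem 1]{BL10}, and it follows from (\ref{quant}) on letting $L\to\infty$. The entropy bounds of Anantharaman \cite{Anan} and Anantharaman--Nonnenmacher \cite{AN} need no Hecke operator, but they allow some components to have zero entropy. Excluding such components is what permits the use of Lindenstrauss's recurrence and measure classification theorems \cite{Lin06}. These give the following consequence, drawn in \cite{BL10}.

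\begin{Corollary}
Under the hypotheses of Theorem~\ref{main}, the $\mu_j$ converge weak-* to the $G$-invariant probability measure on $X$.
\end{Corollary}

Positive entropy was first obtained, using the Hecke operators at many primes, by Bourgain and Lindenstrauss \cite{BorLin}. The one-prime argument is sketched in \cite{BL10} and given in full in \cite{BL14}. We follow its plan: apply an amplifier to the part of an eigenfunction that lies in a union of thin tubes, and bound the result by counting Hecke points in a tube. Both halves of this plan can be done with much less.

The amplifier of \cite{BL13,BL10,BL14} is required to be large at one eigenvalue and at least $-1$ on the whole spectrum. It is built from a wave equation on the tree, the Fej\'er kernel and Dirichlet's approximation theorem, and the untempered spectrum is checked separately. Shem-Tov \cite{ST} and Anker, R\'emy and Trojan \cite{ART} construct such kernels in higher rank. For graphs, Ganguly and Srivastava \cite{GS} dispense with Dirichlet's theorem and obtain the linear dependence seen in (\ref{quant}), where \cite{BL10} has a quadratic one.

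Our Lemma~\ref{amplify} needs no lower bound on the spectrum, no analysis on the tree, and no division into cases. Its closest antecedent is the $TT^*$ argument of Brooks and Le Masson \cite{BLM} for $L^q$ norms on graphs. They weight Chebyshev polynomials by their own eigenvalues, as we do, but must split off the untempered spectrum. We avoid this by spacing out the degrees, as in \cite{BL13}, and testing on a single vector. Geisinger's use of Christoffel numbers \cite{Gei} is in a similar spirit.

For the count, \cite{BL10} appeals to the Diophantine lemmas of \cite{BorLin}, which confine the Hecke returns to a tube to a quadratic subfield of $H$ (see \cite{SV} for general groups). The outcome is a logarithmic bound for the number of points of $T_m$ in a tube. Our observation is that any bound $O(m^{1/2-\delta})$ is enough, and that $O(m^{1/3})$ follows in a few lines from Jarn\'{\i}k's argument for lattice points on a convex arc \cite{Jar}. Lattice triangles also appear, as a toy model for the subfield argument, in \cite[\S4]{SV}. Here they replace that argument.

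Beyond the setting just described, the only result we quote in the proof is that entropy is affine. We do not treat the analogue for $\mathbb{H}\times\mathbb{H}$ that is announced in \cite{BL10}.

\section{The Amplification Lemma}

The following lemma says that an eigenfunction has little mass on a set that Hecke points seldom visit.

\begin{Lemma}\label{amplify}
Let $L\geq1$ and $r\geq3$ be integers, and let $E\subset X$ be a Borel set such that
$$T_{p^n}1_E\leq\beta\ \text{ on }X\qquad\text{for }r-2\leq n\leq4Lr.$$
Then every $T_p$-eigenfunction $\Phi$ with $\|\Phi\|_2=1$ satisfies
$$\int_E|\Phi|^2dVol\leq\frac3L+10\beta.$$
\end{Lemma}

\begin{proof}
Put $v=\Phi1_E$ and $\eta=\|v\|_2^2=\langle v,\Phi\rangle$. We may assume $\eta>0$. Since $v$ vanishes off $E$,
$$2|v(x)v(y)|\leq|v(x)|^21_E(y)+1_E(x)|v(y)|^2.$$
Sum this over the Hecke points $y$ of $x$, integrate in $x$, and use the symmetry of $T_{p^n}$. The result is Schur's bound
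\begin{equation}\label{schur}
|\langle T_{p^n}v,v\rangle|\leq\int_X|v|^2\,T_{p^n}1_E\,dVol\leq\beta\eta\qquad(r-2\leq n\leq4Lr).
\end{equation}

By (\ref{hecke}), $T_{p^n}$ is the polynomial in $T_p$ whose value at $z+z^{-1}$ is $z^n+z^{n-2}+\dots+z^{-n}$. Hence the self-adjoint operators
$$D_0=2I,\qquad D_k=T_{p^{kr}}-T_{p^{kr-2}}\quad(k\geq1)$$
are the polynomials corresponding to $z^{kr}+z^{-kr}$, and so
\begin{equation}\label{product}
D_kD_l=D_{k+l}+D_{|k-l|}.
\end{equation}
Write $D_k\Phi=d_k\Phi$, with $d_k$ real, and set
$$A=\sum_{k=1}^{2L}d_kD_k,\qquad s=\sum_{k=1}^{2L}d_k^2,$$
so that $A\Phi=s\Phi$. As usual in amplification (compare \cite{IS}), the Hecke relation prevents all the $d_k$ from being small. Indeed, (\ref{product}) gives $d_k^2+d_{2k}^2=2+d_{2k}+d_{2k}^2\geq7/4$, and summing over $k\leq L$ yields $2s\geq7L/4$.

Now $s\eta=\langle v,A\Phi\rangle=\langle Av,\Phi\rangle$. By Cauchy--Schwarz and (\ref{product}),
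$$s^2\eta^2\leq\|Av\|_2^2=\sum_{k,l=1}^{2L}d_kd_l\big\langle(D_{k+l}+D_{|k-l|})v,v\big\rangle.$$
The terms involving $D_0$ add up to $2s\eta$. Every other $D_i$ that occurs has $1\leq i\leq4L$, so $|\langle D_iv,v\rangle|\leq2\beta\eta$ by (\ref{schur}). Therefore
$$s^2\eta^2\leq2s\eta+4\beta\eta\Big(\sum_{k=1}^{2L}|d_k|\Big)^2\leq s\eta\,(2+8L\beta).$$
Since $s\geq7L/8$, we get $\eta\leq(2+8L\beta)/s\leq3/L+10\beta$.
\end{proof}

\section{Proof of the Main Result}

For $0<\epsilon\leq1$ let
$$B(\epsilon)=\left\{\begin{pmatrix}u&b\\c&d\end{pmatrix}\in G:\ |u-1|<\tfrac12,\ \ |b|<\epsilon,\ \ |c|<\epsilon\right\}.$$
A {\bf tube of width} $\epsilon$ is an open subset of $X$ of the form $zB(\epsilon)$ with $z\in X$. We first count the Hecke points in a tube.

\begin{Lemma}\label{count}
There are constants $C$ and $m_0$, depending only on $R$ and $\Psi$, such that for every $m\geq m_0$ and every tube $B$ of width $\epsilon\leq1/m$,
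$$T_m1_B\leq Cm^{-1/6}\quad\text{on }X.$$
\end{Lemma}

\begin{proof}
Fix a compact set $\Omega\subset G$ with $\Gamma\Omega=G$. Implied constants below depend only on $\Omega$. Write $B=\Gamma g'B(\epsilon)$ and $x=\Gamma g$ with $g,g'\in\Omega$. Each coset contributing to $T_m1_B(x)$ contains an $\alpha\in R(m)$ for which
$$\xi=g'^{-1}\underline{\alpha}g\in B(\epsilon).$$
So it suffices to show that there are at most $Cm^{1/3}$ such $\alpha$.

Let $\tau=\kappa m^{-1/3}$, where $\kappa\in(0,1)$ is a small constant to be chosen. Take $m_0=\kappa^{-6}$, so that $\epsilon\leq\tau^2$. If $u$ is the upper left entry of $\xi$, then $\det\xi=1$ gives
$$\xi=\sigma(u)+O(\tau^2),\qquad\text{where }\sigma(u)=\operatorname{diag}(u,u^{-1}).$$
Cut $(\frac12,\frac32)$ into $\lceil1/\tau\rceil$ intervals of length at most $\tau$. We claim that at most two of our $\alpha$ have $u$ in any one interval. This proves the lemma with $C=4/\kappa$.

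Suppose that three distinct elements $\alpha_1,\alpha_2,\alpha_3$ share an interval. By Taylor's formula,
$$\xi_i-\xi_1=(u_i-u_1)\sigma'(u_1)+O(\tau^2)\qquad(i=2,3).$$
The two main terms are parallel and of size $O(\tau)$. Hence, in the exterior square of the vector space $\operatorname{Mat}_2(\mathbb{R})$, we have $(\xi_2-\xi_1)\wedge(\xi_3-\xi_1)=O(\tau^3)$. Since $\Psi(\alpha_i)=\sqrt m\,g'\xi_ig^{-1}$, it follows that
$$\Psi(\alpha_2-\alpha_1)\wedge\Psi(\alpha_3-\alpha_1)=O(m\tau^3)=O(\kappa^3).$$
The left side lies in the fixed lattice $\bigwedge^2\Psi(R)$, so it vanishes if $\kappa$ is small enough. Then $\alpha_1,\alpha_2,\alpha_3$ are collinear, and the polynomial
$$t\mapsto\nrd\big(\alpha_1+t(\alpha_2-\alpha_1)\big)-m,$$
of degree at most two, has three roots. But its coefficient of $t^2$ is $\nrd(\alpha_2-\alpha_1)$, which is nonzero because $H$ is a division algebra. This contradiction proves the claim.
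\end{proof}

The link between tubes and entropy is standard. We include the proof for completeness.

\begin{Lemma}\label{partition}
There is a finite Borel partition $\mathcal{P}$ of $X$ such that, for every $N\geq1$, each atom of $\mathcal{P}_N=\bigvee_{|i|\leq N}\mathcal{P}a_i$ lies in a tube of width $e^{-N}$.
\end{Lemma}

\begin{proof}
Let $V_\rho$ be the set of $g\in G$ such that all entries of $g-I$ are less than $\rho$ in absolute value. As $X$ is compact, we can choose $\rho\leq\frac12$ so that $g\mapsto xg$ is injective on $V_{3\rho}$ for all $x\in X$. We can then choose $\mathcal{P}$ so that $y\in xV_\rho$ whenever $x$ and $y$ lie in the same cell.

Let $x,y$ lie in one atom of $\mathcal{P}_N$. For $|i|\leq N$ we have $ya_i=xa_ig_i$ with $g_i\in V_\rho$. Conjugation by $a_1$ fixes the diagonal entries of a matrix and multiplies the other two by $e$ and $e^{-1}$. Thus $a_{-1}g_ia_1\in V_{3\rho}$, and injectivity at $xa_{i+1}$ forces $g_{i+1}=a_{-1}g_ia_1$ for $-N\leq i<N$. So both $a_{-N}g_0a_N$ and $a_Ng_0a_{-N}$ lie in $V_\rho$. This implies $g_0\in B(e^{-N})$, and hence $y\in xB(e^{-N})$.
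\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Pass to a subsequence so that $\mu_j\to\mu$. Fix $L$, let $Z$ be the invariant set in (\ref{quant}), and assume $\mu(Z)>0$. Put $\nu=\mu|_Z/\mu(Z)$. The entropy of an average of invariant probability measures is the average of their entropies (see \cite[Theorem 8.4]{Wal}), so $h(\nu)\leq1/(100L)$.

For a large integer $r$, set
$$N=\lceil4Lr\log p\rceil,\qquad S=-\sum_{P\in\mathcal{P}_N}\nu(P)\log\nu(P).$$
By the definition of entropy, as $r\to\infty$,
$$S\leq2Nh(\nu)+o(N)\leq\tfrac{2}{25}r\log p+o(r).$$
Markov's inequality for the function $-\log\nu(P)$ shows that the atoms with $\nu(P)\geq e^{-2S}$ have total $\nu$-measure at least $\frac12$. There are at most $e^{2S}$ of them. By Lemma~\ref{partition}, we obtain an open set $E_r$ with $\nu(E_r)\geq\frac12$ that is a union of at most $e^{2S}$ tubes of width $e^{-N}\leq p^{-4Lr}$.

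Once $p^{r-2}\geq m_0$, Lemma~\ref{count} applies to each of these tubes with $m=p^n$, for all $r-2\leq n\leq4Lr$. For these $n$ it gives
$$T_{p^n}1_{E_r}\leq\beta_r:=Ce^{2S}p^{-(r-2)/6}\leq p^{(\frac{4}{25}-\frac16)r+o(r)}.$$
Since $\frac4{25}<\frac16$, we have $\beta_r\to0$. The set $E_r$ is open and does not depend on $j$, so Lemma~\ref{amplify} yields
$$\tfrac12\mu(Z)\leq\mu(E_r)\leq\liminf_{j\to\infty}\int_{E_r}|\Phi_j|^2dVol\leq\frac3L+10\beta_r.$$
Letting $r\to\infty$ proves (\ref{quant}).
\end{proof}

\noindent{\em Remark.} The same proof covers the quasimodes of \cite{BL14}, whose lifts satisfy $\|(T_p-\lambda_j)\Phi_j\|_2\to0$ for some bounded real sequence $\lambda_j$. In Lemma~\ref{amplify}, let $d_k$ be the value at $\lambda_j$ of the polynomial defining $D_k$. For fixed $L$ and $r$ we then have $\|A\Phi_j-s\Phi_j\|_2\to0$, so the conclusion of the lemma holds up to an error that vanishes as $j\to\infty$. This error disappears in the last display above.

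\begin{thebibliography}{Wol01}

\bibitem[Ana08]{Anan}
N.~Anantharaman.
\newblock Entropy and the localization of eigenfunctions.
\newblock {\em Ann. of Math. (2)}, 168:435--475, 2008.

\bibitem[AN07]{AN}
N.~Anantharaman and S.~Nonnenmacher.
\newblock Half-delocalization of eigenfunctions for the Laplacian on an Anosov manifold.
\newblock {\em Ann. Inst. Fourier}, 57:2465--2523, 2007.

\bibitem[ART23]{ART}
J.-Ph. Anker, B.~R\'emy, and B.~Trojan.
\newblock Construction of Brooks--Lindenstrauss kernels on affine buildings of arbitrary reduced type, with applications.
\newblock arXiv:2312.06860.

\bibitem[BoL03]{BorLin}
J.~Bourgain and E.~Lindenstrauss.
\newblock Entropy of quantum limits.
\newblock {\em Comm. Math. Phys.}, 233:153--171, 2003.

\bibitem[BLM17]{BLM}
S.~Brooks and E.~Le Masson.
\newblock $L^p$ norms of eigenfunctions on regular graphs and on the sphere.
\newblock arXiv:1710.10922.

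\bibitem[BL10]{BL10}
S.~Brooks and E.~Lindenstrauss.
\newblock Graph eigenfunctions and quantum unique ergodicity.
\newblock {\em C. R. Acad. Sci. Paris, Ser. I}, 348:829--834, 2010.

\bibitem[BL13]{BL13}
S.~Brooks and E.~Lindenstrauss.
\newblock Non-localization of eigenfunctions on large regular graphs.
\newblock {\em Israel J. Math.}, 193:1--14, 2013.

\bibitem[BL14]{BL14}
S.~Brooks and E.~Lindenstrauss.
\newblock Joint quasimodes, positive entropy, and quantum unique ergodicity.
\newblock {\em Invent. Math.}, 198:219--259, 2014.

\bibitem[GS18]{GS}
S.~Ganguly and N.~Srivastava.
\newblock On non-localization of eigenvectors of high girth graphs.
\newblock arXiv:1803.08038.

\bibitem[Gei13]{Gei}
L.~Geisinger.
\newblock Convergence of the density of states and delocalization of eigenvectors on random regular graphs.
\newblock arXiv:1305.1039.

\bibitem[IS95]{IS}
H.~Iwaniec and P.~Sarnak.
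\newblock $L^\infty$ norms of eigenfunctions of arithmetic surfaces.
\newblock {\em Ann. of Math. (2)}, 141:301--320, 1995.

\bibitem[Jar26]{Jar}
V.~Jarn\'{\i}k.
\newblock \"Uber die Gitterpunkte auf konvexen Kurven.
\newblock {\em Math. Z.}, 24:500--518, 1926.

\bibitem[Lin01]{Lin01}
E.~Lindenstrauss.
\newblock On quantum unique ergodicity for $\Gamma\backslash\mathbb{H}\times\mathbb{H}$.
\newblock {\em Internat. Math. Res. Notices}, (17):913--933, 2001.

\bibitem[Lin06]{Lin06}
E.~Lindenstrauss.
\newblock Invariant measures and arithmetic quantum unique ergodicity.
\newblock {\em Ann. of Math. (2)}, 163:165--219, 2006.

\bibitem[ST20]{ST}
Z.~Shem-Tov.
\newblock Positive entropy using Hecke operators at a single place.
\newblock arXiv:2002.08057.

\bibitem[SV16]{SV}
L.~Silberman and A.~Venkatesh.
\newblock Entropy bounds and quantum unique ergodicity for Hecke eigenfunctions on division algebras.
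\newblock arXiv:1606.02267.

\bibitem[Wal82]{Wal}
P.~Walters.
\newblock {\em An Introduction to Ergodic Theory}.
\newblock Graduate Texts in Mathematics 79, Springer, 1982.

\bibitem[Wol01]{Wol}
S.~A. Wolpert.
\newblock Semiclassical limits for the hyperbolic plane.
\newblock {\em Duke Math. J.}, 108:449--509, 2001.

\end{thebibliography}

\end{document}
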